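\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Primes of generic ordinarity]{The primes of generic ordinarity for Katz's hyperelliptic families}
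\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhu proved Katz's conjecture that the family $y^2=x^d+\alpha x+t$ over the $t$-line, with $\alpha\neq0$, is generically ordinary when the characteristic $p$ exceeds a quadratic function of $d$. We settle the question at every odd prime by giving a formula for the generic $a$-number. The family is generically ordinary if and only if $p=d-2$, or $p$ divides no integer $N\equiv d\pmod 2$ lying in one of the intervals $[(2m-1)d,\,2m(d-1)]$, $m\ge1$. This lowers Zhu's bound for even $d$, and shows that the resulting bound is attained whenever it is prime and is asymptotically sharp as $d\to\infty$. We also prove that $y^2=h(x)+t$ is generically ordinary for every Morse polynomial $h$ of degree $d$ in every characteristic $p>4^d$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $C: y^2=f(x)$ be a hyperelliptic curve of genus $g$ over a field of odd characteristic $p$. Its \emph{coefficient matrix}
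\[
M(f)=\Bigl([x^{pi-j}]\,f(x)^{(p-1)/2}\Bigr)_{1\le i,j\le g}
\]
is the transpose of its Hasse--Witt matrix (see \cite{AH19}). The \emph{$a$-number} of $C$ is $g-\rank M(f)$, and $C$ is \emph{ordinary} exactly when this number is zero. A family is \emph{generically ordinary} if its generic fiber is ordinary.

The generic hyperelliptic curve is ordinary \cite{Mil72,GP05}, but a given one-parameter family may avoid the ordinary locus. Katz conjectured in a 2018 lecture that this does not happen for $y^2=x^d-dx+t$ once $p$ exceeds a quadratic polynomial in $d$ (see \cite[Conjecture 1.1]{Zhu26a}). Zhu proved the conjecture for all the families
\[
\cC_\alpha:\quad y^2=x^d+\alpha x+t .
\]

\begin{theorem}[{Zhu \cite[Theorem 1.3]{Zhu26a}}]\label{T:Zhu}
Let $d\ge5$. Put $P^+(d)=d^2-4d+2$ for odd $d$ and $P^+(d)=(d^2-3d+2)/2$ for even $d$. If $p>P^+(d)$ does not divide the norm of the algebraic integer $\alpha$, then $\cC_\alpha$ is generically ordinary at the primes above $p$.
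\end{theorem}

We remove the lower bound on $p$ and describe what happens at every odd prime.

\begin{notation}
Throughout, $g\ge2$, $d\in\{2g+1,2g+2\}$, $p$ is an odd prime, $n=(p-1)/2$, and $k$ is a field of characteristic $p$. Let
\[
\cB_d=\bigcup_{m\ge1}\bigl\{N\in\Z : (2m-1)d\le N\le 2m(d-1),\ \ N\equiv d \bmod 2\bigr\}.
\]
Only $m\le d/2$ contributes, so the elements of $\cB_d$ are at most $d(d-1)$. Put
\[
a(d,p)=\#\{N\in\cB_d : p\mid N,\ N<pd\},
\]
and call $p$ \emph{exceptional} for $d$ if $a(d,p)>0$. Finally, let
\[
P^*(d)=\begin{cases} d^2-4d+2&\text{if $d$ is odd,}\\ (d^2-5d+2)/2&\text{if $d$ is even.}\end{cases}
\]
\end{notation}

\begin{theorem}\label{T:main}
For every odd prime $p$ and every $\alpha\in k^*$, the generic fiber of $\cC_\alpha$ has $a$-number $a(d,p)$. The family $\cC_\alpha$ is generically ordinary if and only if $p=d-2$ or $p$ divides no element of $\cB_d$.
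\end{theorem}

The setting of Theorem \ref{T:Zhu} is the case where $k$ is a residue field of $\Q(\alpha)$. Primes dividing $d(d-1)$ are allowed here. The elementary case $\alpha=0$ is treated in Remark \ref{R:zero}. In low degree the exceptional primes are as follows.
\[
\begin{array}{c|l@{\qquad\qquad}c|l}
d&\text{exceptional primes}&d&\text{exceptional primes}\\ \hline
5&5,7&6&3,5\\
7&3,7,11,23&8&3,5,7,13\\
9&3,5,11,13,29,31,47&10&3,5,7,13,17
\end{array}
\]

\begin{corollary}\label{C:sharp}
Let $d\ne6$ and $\alpha\ne0$.
\begin{enumerate}
\item The family $\cC_\alpha$ is generically ordinary in every characteristic $p>P^*(d)$. If $P^*(d)$ is prime, it is not generically ordinary in characteristic $P^*(d)$.
\item As $d\to\infty$, the largest characteristic in which generic ordinarity fails is $(1-o(1))P^*(d)$. It fails for a proportion at least $\frac14-o(1)$ of the primes up to $P^*(d)$.
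\end{enumerate}
\end{corollary}

\begin{remark}
Part (1) explains the failures at $(d,p)=(21,359)$, $(31,839)$ and $(51,2399)$ found in Katz's data. It also proves those at $(65,3967)$ and $(105,10607)$, which were predicted in \cite[Remark 1.5]{Zhu26a}.
\end{remark}

The next corollary extends \cite[Corollary 4.3]{Zhu26a}, which is the case $h=x^d$ and $p>P^+(d)$.

\begin{corollary}\label{C:plane}
For every monic $h\in k[x]$ of degree $d$, the family $y^2=h(x)+sx+t$ over the $(s,t)$-plane has generic $a$-number at most $a(d,p)$. In particular, it is generically ordinary if $p$ is not exceptional.
\end{corollary}

A polynomial $h$ of degree $d$ is \emph{Morse} if it has $d-1$ distinct critical points over the algebraic closure and takes distinct values at them. For example, $x^d+\alpha x$ is Morse when $\alpha\neq0$ and $p\nmid d(d-1)$. The families $y^2=h(x)+t$ with $h$ Morse have large monodromy, and they are the natural setting of Katz's question (see \cite[Remark 1.7]{Zhu26a}). We prove generic ordinarity for all of them, with a bound that is independent of $h$.

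\begin{theorem}\label{T:Morse}
Let $p>4^d$. For every Morse polynomial $h\in k[x]$ of degree $d$, the family $y^2=h(x)+t$ is generically ordinary.
\end{theorem}

\begin{remark}
Thus a Morse polynomial over a number field gives a generically ordinary family at every prime of residue characteristic greater than $4^d$ at which it remains Morse of degree $d$. Unlike Theorem \ref{T:main}, this result is not claimed to be sharp. By Corollary \ref{C:sharp}, any bound valid for all Morse polynomials is at least $(1-o(1))P^*(d)$. We have not been able to decide whether a polynomial bound suffices.
\end{remark}

The earlier work closest to Theorem \ref{T:Morse} is \cite{Zhu26b}. For odd $d$, Zhu proves there that $y^2=h(x)+t$ is generically ordinary when $h$ lies in a certain dense open set and $p$ exceeds a bound depending on $h$. The same paper treats general $h$ in each characteristic $p\ge 2d-1$, and all $h$ when $p\equiv1\pmod d$.

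Both \cite{Zhu26a} and \cite{Zhu26b} evaluate one coefficient of the Hasse--Witt determinant. We use instead the differential equations satisfied by the Hasse--Witt matrix, which go back to Igusa, Manin \cite{Man61} and Katz \cite{Kat72}. For $\cC_\alpha$ the Kodaira--Spencer map has rank at most one, and this forces the nonzero rows of the coefficient matrix to be linearly independent. For a Morse polynomial we work on the $g$-th exterior power of the cohomology; compare the $\ell$-adic argument for $g=2$ in \cite{Saw16}. There we combine a Wronskian degree bound with the Fuchs relation, as is done in characteristic zero for multiplicity estimates \cite{BB85}.

Section \ref{S:primes} counts the zero rows of the coefficient matrix of $\cC_\alpha$ and studies the exceptional primes. Section \ref{S:rank} computes the rank of this matrix. Section \ref{S:Morse}, which is independent of the two preceding sections, treats Morse polynomials. The results stated above are deduced in Section \ref{S:proofs}.

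\section{The exceptional primes}\label{S:primes}

In this section and the next, $s$ and $t$ are indeterminates and
\[
M=(M_{ij})=M(x^d+sx+t),\qquad M_{ij}\in\F_p[s,t].
\]

\subsection{Zero rows of the coefficient matrix}

As in \cite[\S3]{Zhu26a}, we start from the expansion
\begin{equation}\label{E:expand}
(x^d+sx+t)^n=\sum_{q+r+e=n}\frac{n!}{q!\,r!\,e!}\,x^{dq+r}s^rt^e .
\end{equation}
Its multinomial coefficients are nonzero in $\F_p$, because $n<p$.

\begin{lemma}\label{L:rows}
Row $i$ of $M$ is zero if and only if $p(d-2i)\in\cB_d$. Hence $M$ has exactly $a(d,p)$ zero rows.
\end{lemma}

\begin{proof}
The exponents of $x$ in \eqref{E:expand} are the integers in the intervals $[dq,(d-1)q+n]$ for $0\le q\le n$. Both endpoints increase with $q$. Row $i$ is zero when $[pi-g,pi-1]$ meets none of these intervals.

Choose $q$ with $dq<pi\le d(q+1)$. Then $0\le q\le n$, since $i<d/2$. So row $i$ is zero if and only if
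\begin{equation}\label{E:zero}
pi-g\ge(d-1)q+n+1 .
\end{equation}
Put $m=n-q\ge0$ and $N=p(d-2i)>0$. The choice of $q$ says that $(2m-1)d\le N<(2m+1)d$, so $N\in\cB_d$ if and only if $N\le2m(d-1)$. On the other hand, \eqref{E:zero} says that $N\le 2m(d-1)+d-2g-2$. For even $d$ the two conditions are identical. For odd $d$ they are equivalent because $N$ is odd.

Finally, as $i$ runs from $1$ to $g$, the number $p(d-2i)$ runs through the positive multiples of $p$ that are less than $pd$ and congruent to $d$ modulo $2$.
\end{proof}

\subsection{Small primes}

\begin{lemma}\label{L:small}
We have $a(d,p)=0$ if and only if $p=d-2$ or $p$ divides no element of $\cB_d$.
\end{lemma}

\begin{proof}
For $p\ge d$ the condition $N<pd$ holds for all $N\in\cB_d$, and the claim is clear. It remains to show that a prime $p<d$ is exceptional if and only if $p\ne d-2$.

Suppose $d$ is even. The largest multiple of $p$ below $d$ lies in $[d/2,d-1]$. Its double lies in $\cB_d$ and is less than $pd$.

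Suppose $d$ is odd and $p\le g$. Then $p$ divides one of the $g$ elements $d,d+2,\dots,2d-3$ of $\cB_d$, and these are less than $pd$.

Suppose $d$ is odd and $g<p\le d-4$. Write $p=d-2u$, so that $u\ge2$ and $4u<d$. Let $\ell=2m+1$ be the largest odd integer with $\ell u\le d$. Then $3\le\ell<d$, and by maximality
\[
2u\ell=(\ell+2)u+(\ell-2)u\ge (d+1)+(\ell-2)=d+2m .
\]
Also $2u\ell\le2d$. Hence the odd number $p\ell=(2m+1)d-2u\ell$ lies between $(2m-1)d$ and $2m(d-1)$, and $p$ is exceptional.

Suppose finally that $p=d-2$. The positive odd multiples of $p$ below $pd$ are the numbers $N=(2m+1)(d-2)$ with $1\le 2m+1\le d-2$. They satisfy $2m(d-1)<N<(2m+1)d$, so none lies in $\cB_d$.
\end{proof}

\subsection{Large primes}

\begin{proposition}\label{P:large}
Let $d\neq6$. Every exceptional prime is at most $P^*(d)$, and $P^*(d)$ is exceptional if it is prime. As $d\to\infty$, the largest exceptional prime is $(1-o(1))P^*(d)$, and the proportion of exceptional primes among the primes up to $P^*(d)$ is at least $\frac14-o(1)$.
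\end{proposition}

\begin{proof}
Let $\kappa=1$ for odd $d$ and $\kappa=2$ for even $d$. For odd $d$, the two largest elements of $\cB_d$ are $d^2-4d+2$ and $d(d-2)$. For even $d$, the five largest are
\[
d^2-5d+2,\quad (d-1)(d-4),\quad d(d-3),\quad (d-1)(d-2),\quad d(d-1).
\]
So $\kappa P^*(d)\in\cB_d$, and the larger elements of $\cB_d$ have no prime factor above $d$. An odd prime factor of any $N\in\cB_d$ is at most $N/\kappa$. Since $P^*(d)>d$ for $d\ne6$, the first two assertions follow.

Put $X=d^2/\kappa$, so that $X\sim P^*(d)$. To each odd prime $p\le X$ attach the point $(\xi,\theta)=(p/X,\{\kappa p/2d\})$ of the unit square, where braces denote the fractional part. With $m=\lfloor\kappa p/2d\rfloor+1$ we have $\kappa p=2d(m-1+\theta)$ and $m/d\le\xi/2+1/d$. Hence $\kappa p\in\cB_d$, and $p$ is exceptional, whenever
\begin{equation}\label{E:triangle}
\frac12\le\theta\le1-\frac\xi2-\frac1d .
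\end{equation}
Vinogradov's estimate \cite[Chapter 25]{Dav00} states that, for coprime $b$ and $q$,
\[
\sum_{l\le Y}\Lambda(l)e^{2\pi i lb/q}\ll\bigl(Yq^{-1/2}+Y^{4/5}+Y^{1/2}q^{1/2}\bigr)(\log Y)^4 .
\]
Fix an integer $\nu\ne0$ and a real number $\xi_0\in(0,1]$. Take $b/q=\nu\kappa/2d$ and $Y=\xi_0X$. Then $d/|\nu|\le q\le2d$, so the sum is $o(X)$. By partial summation, the prime number theorem and Weyl's criterion, the points $(\xi,\theta)$ become equidistributed in the square as $d\to\infty$. The region \eqref{E:triangle} tends to a triangle of area $1/4$, which meets every strip $1-\varepsilon<\xi<1$ in a set of positive area. This gives the last two assertions.
\end{proof}

\section{Rank of the Hasse--Witt matrix}\label{S:rank}

Let $K=\F_p(s,t)$, and let $C/K$ be the smooth projective curve $y^2=x^d+sx+t$. Let $H=H^1_{\mathrm{dR}}(C/K)$, with its Gauss--Manin derivations $\nabla_s$ and $\nabla_t$. Let $F\subset H$ be the span of the regular differentials $\omega_j=x^{j-1}\dd x/y$ for $1\le j\le g$. We use the following standard facts; see \cite[\S2.3]{Kat72}, \cite[\S5]{Oda69} and, for hyperelliptic curves, \cite[\S4]{VV24}.
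\begin{enumerate}
\item[(a)] The cup product $\pair{\ ,\ }$ is a horizontal symplectic form on $H$, and $F$ is Lagrangian.
\item[(b)] The Cartier operator gives a $K$-linear surjection $\mathscr C:H\to H^0(C^{(p)},\Omega^1)$, whose kernel $L$ is Lagrangian.
\item[(c)] Identify $H^0(C^{(p)},\Omega^1)$ with $K^g$ by the basis $\omega_i^{(p)}$. Then $\mathscr C(\omega_j)$ is the $j$-th column of $M$, and $\mathscr C\nabla_s=\partial_s\mathscr C$, $\mathscr C\nabla_t=\partial_t\mathscr C$.
\end{enumerate}

\subsection{The Kodaira--Spencer maps}

\begin{lemma}\label{L:KS}
Each of the $K$-linear maps $F\to H/F$ induced by $\nabla_s$ and $\nabla_t$ has rank at most one.
\end{lemma}

\begin{proof}
These maps come by base change from maps of locally free modules over the domain $\Z[1/2,s,t,\mathrm{disc}(x^d+sx+t)^{-1}]$. It therefore suffices to prove the claim over $\Q(s,t)$. There $H^1_{\mathrm{dR}}$ embeds in the space of rational differentials modulo exact ones.

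Put $\eta_j=-x^{j-1}\dd x/(2y^3)$, so that $\nabla_t\omega_j=\eta_j$ and $\nabla_s\omega_j=\eta_{j+1}$. For $1\le j\le g$ we have
\[
\dd(x^j/y)=\Bigl(j-\frac d2\Bigr)\omega_j-(d-1)s\,\eta_{j+1}-d\cdot t\,\eta_j .
\]
Hence $\eta_1,\dots,\eta_{g+1}$ are all multiples of $\eta_1$ modulo $F$.
\end{proof}

\begin{lemma}\label{L:columns}
The subspace of $K^g$ spanned by the columns of $M$ is stable under $\partial_s$ and $\partial_t$.
\end{lemma}

\begin{proof}
Let $\nabla$ be $\nabla_s$ or $\nabla_t$. By (a) and Lemma \ref{L:KS}, the form $\pair{w,\nabla v}$ on $F$ is $K$-bilinear, symmetric and of rank at most one. Every isotropic vector of such a form lies in its radical.

Let $v\in F\cap L$. By (c) we have $\nabla v\in L$, so $\pair{v,\nabla v}=0$ by (b). Therefore $\pair{w,\nabla v}=0$ for all $w\in F$, which means that $\nabla v\in F$. Thus $F\cap L$ is stable under $\nabla$, and so is its orthogonal complement $F+L$. The column space of $M$ is $\mathscr C(F+L)$, so the lemma follows from (c).
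\end{proof}

\subsection{Relations among the rows}

\begin{proposition}\label{P:rank}
The nonzero rows of $M$ are linearly independent over $K$. Consequently
\[
\boxed{\rank M=g-a(d,p).}
\]
\end{proposition}

\begin{proof}
The relations among the rows form the annihilator of the column space. By Lemma \ref{L:columns}, this space of relations is stable under $\partial_s$ and $\partial_t$. Take its basis in reduced echelon form, and let $(c_1,\dots,c_g)$ be a member of that basis. Each of its partial derivatives is a relation that vanishes in every pivot position, and is therefore zero. So all the $c_i$ lie in $\F_p(s^p,t^p)$.

Fix $j$. By \eqref{E:expand}, a monomial $s^rt^e$ occurs in $M_{ij}$ only if $r+e\le n$ and $pi-j=d(n-r-e)+r$. Hence it occurs for at most one $i$. The monomials $s^rt^e$ with $0\le r,e<p$ are linearly independent over $\F_p(s^p,t^p)$. So $\sum_ic_iM_{ij}=0$ forces $c_iM_{ij}=0$ for every $i$. As $j$ was arbitrary, $c_i=0$ unless row $i$ is zero. The formula for the rank now follows from Lemma \ref{L:rows}.
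\end{proof}

\section{Hasse--Witt determinant of a Morse polynomial}\label{S:Morse}

In this section $k$ is algebraically closed, $p>4^d$, and $h\in k[x]$ is Morse of degree $d$. Put $f=h+t$ and $K=k(t)$. The letters $b,c$ denote critical points of $h$, and $t_c=-h(c)$. We will show that $\det M(f)\neq0$.

\subsection{A Fuchsian system}

The system below is the familiar one for the periods of a deformed $A_{d-1}$ singularity (compare \cite{Dub96}). We derive what we need directly in characteristic $p$.

Let $V\subset k[x]$ be the space of polynomials of degree at most $d-2$, with the nondegenerate symmetric form $(v,w)=\sum_cv(c)w(c)/h''(c)$. Define
\[
e_c=\frac{h'}{x-c},\qquad \delta_c=\frac{e_c}2-\frac{h-h(c)}{(x-c)^2},\qquad
N_cv=\frac{v(c)}{h''(c)}\,\delta_c,\qquad \mu=\sum_cN_c .
\]
The $e_c$ form a basis of $V$, with $(e_c,v)=v(c)$ and $\mu e_c=\delta_c$. Moreover,
\begin{equation}\label{E:delta}
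\delta_c(c)=0,\qquad \delta_c(b)=\frac{h(c)-h(b)}{(b-c)^2}\ne0\quad(b\ne c).
\end{equation}
In particular, $\mu$ is skew for the form $(\ ,\ )$.

If $G_v$ is the polynomial part of $hv/h'$, then $\mu v=G_v'-v/2$, as one checks on the basis $e_c$. So $\mu$ is triangular on the monomials, with the distinct eigenvalues
\[
\beta_j=\frac jd-\frac12\qquad(1\le j\le d-1).
\]
Let $v_j$ be the monic eigenvector of degree $j-1$, whose eigenvalue is $\beta_j$.

The space $E=\mu V$ has dimension $2g$. It is spanned by the $\delta_c$, and the $v_j$ with $j\ne d/2$ form a basis. The rule $\pair{\mu v,\mu w}=(v,\mu w)$ defines a symplectic form on $E$, with $\pair{\delta_c,w}=w(c)$. Thus on $E$ we have
\[
N_cw=\pair{\delta_c,w}\,\delta_c/h''(c),
\]
so $N_c$ is a nilpotent element of $\fsp(E)$ of rank one. Since $\mu\in\fsp(E)$, we have $\pair{v_i,v_j}=0$ unless $i+j=d$.

By a \emph{tensor space} we mean an $\fsp(E)$-module built from $E$ by tensor products, exterior powers and submodules. This includes $\End(E)\cong E\otimes E$. Each $N_c$ acts nilpotently on a tensor space $T$. On $T\otimes K$, and on $V\otimes K$, define
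\[
\nabla=\partial_t+\sum_c\frac{N_c}{t-t_c}.
\]
This operator obeys the Leibniz rule for tensor products, for composition, and for the action of $\fsp(E)\otimes K$. Put $D=\prod_c(t-t_c)$. Then $D\nabla$ preserves $T[t]=T\otimes k[t]$ and raises degrees by at most $d-2$.

Define $K$-linear forms on $V\otimes K$ and on $\bigwedge^gE\otimes K$ by
\[
\pi_i(v)=[x^{pi-1}]\,vf^n,\qquad \Pi(w_1\wedge\dots\wedge w_g)=\det_{1\le i,j\le g}\pi_i(w_j).
\]
Let $w_0=v_1\wedge\dots\wedge v_g=1\wedge x\wedge\dots\wedge x^{g-1}$, so that $\Pi(w_0)=\det M(f)$. Let $W\subset\bigwedge^gE$ be the $\fsp(E)$-submodule generated by $w_0$.

\begin{lemma}\label{L:Pi}
We have $\partial_t\Pi=\Pi\nabla$, and $\Pi$ does not vanish identically on $W$.
\end{lemma}

\begin{proof}
Since $n=-1/2$ in $k$,
\[
\partial_x\Bigl(\frac{h-h(c)}{x-c}f^n\Bigr)=\delta_cf^n-(t-t_c)\,\partial_t(e_cf^n).
\]
The left side has no term in $x^{pi-1}$, and $\nabla e_c=\delta_c/(t-t_c)$. Hence $\partial_t\pi_i=\pi_i\nabla$, which gives the first claim.

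For the second claim we look at the leading terms in $t$, following \cite{Zhu26a}. Write $pi=dQ_i+s_i$ with $1\le s_i\le d-1$, so that $Q_i\le n$. If $v\in V$ and $q<Q_i$, then $\deg(vh^q)<pi-1$. Therefore
\[
\pi_i(v)=\ell_i(v)\,t^{n-Q_i}+\text{lower terms},\qquad \ell_i(v)=\binom n{Q_i}[x^{pi-1}]\,vh^{Q_i}.
\]
In particular $\ell_i(v_{s_i})\ne0$. Expanding $\partial_t\pi_i=\pi_i\nabla$ at $t=\infty$ gives $\ell_i\mu=(n-Q_i)\ell_i=\beta_{s_i}\ell_i$. So $\ell_i(v_j)=0$ for $j\ne s_i$. As the $s_i$ are distinct, $\det\pi_i(v_{s_j})\ne0$.

For $1\le i,i'\le g$ we have $d\nmid p(i+i')$. Hence $\{s_1,\dots,s_g\}$ consists of exactly one of $j$ and $d-j$ for each $j\le g$. The element $w\mapsto\pair{v_{d-j},w}v_{d-j}$ of $\fsp(E)$ sends $v_j$ to a nonzero multiple of $v_{d-j}$ and kills the other basis vectors. Applying such elements to $w_0$ shows that $v_{s_1}\wedge\dots\wedge v_{s_g}\in W$.
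\end{proof}

It now suffices to show that $w_0$ and its derivatives span $W\otimes K$. In characteristic zero this would follow from irreducibility of the monodromy on $W$. In characteristic $p$ the connection is reducible, since $\ker\Pi$ is stable under $\nabla$. We will show that it has no proper nonzero stable subspace of small height.

\subsection{Horizontal subspaces of small height}

Put
\[
R=\binom{2g}g-\binom{2g}{g-2},\qquad \tau=\frac{gR}4,\qquad \sigma=\frac{(d-1)(d-2)}6 .
\]
We have $\dim W\le R$. Indeed, complete $v_1,\dots,v_g$ to a symplectic basis. Then $W$ is spanned by the reduction of the corresponding $\fsp_{2g}(\Z)$-submodule of $\bigwedge^g\Z^{2g}$, whose rank is the dimension $R$ of the $g$-th fundamental representation.

\begin{lemma}\label{L:numbers}
We have $\tau\le4^{g-1}$, and each of the numbers
\[
d(d-2)R^2,\qquad 2d(g^24^g+\sigma),\qquad 2d(8g^2+1)\sigma
\]
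is less than $4^d$, hence less than $p$.
\end{lemma}

\begin{proof}
From $\binom{2g}g\le4^g/\sqrt{2g}$ and $g+2\ge2\sqrt{2g}$ we get
\[
R=\frac{4g+2}{(g+1)(g+2)}\binom{2g}g\le\frac{4^g}g .
\]
This bounds $\tau$. It also shows that the first number is less than $4\cdot16^g$ for odd $d$, and at most $6\cdot16^g$ for even $d$. The other two numbers are $660$ and $660$ for $d=5$, and $808$ and $1320$ for $d=6$. When $d$ increases by $2$, the quantities $d$, $g^2$, $4^g$, $\sigma$ grow by factors at most $\frac75$, $\frac94$, $4$, $\frac52$. So these two numbers grow by factors less than $16$.
\end{proof}

Let $T$ be a tensor space and $U\subset T\otimes K$ a subspace of dimension $r$. Put $U^\circ=U\cap T[t]$, which is a direct summand of $T[t]$. A generator $u$ of $\bigwedge^rU^\circ$ is a \emph{Pl\"ucker vector} of $U$; it vanishes at no point of $k$. The \emph{height} of $U$ is $\hgt U=\deg_tu$. The \emph{fiber} $U_c=\{v(t_c):v\in U^\circ\}\subset T$ has dimension $r$. We call $U$ \emph{horizontal} if $\nabla U\subset U$.

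The module $U^\circ$ has a basis whose degrees add up to $\hgt U$, and $U$ has the same height as its annihilator in the dual space \cite{For75}. Thus $U$ is spanned by vectors of degree at most $\hgt U$, and is cut out by linear equations whose coefficients have degree at most $\hgt U$. Conversely, a subspace that is spanned, or cut out, in degree at most $e$ has height at most $e\dim T$.

\begin{lemma}[Height gap]\label{L:gap}
Let $U\subset T\otimes K$ be horizontal, with Pl\"ucker vector $u$.
\begin{enumerate}
\item We have $\nabla u=0$, and $N_cu(t_c)=0$ for all $c$.
\item If $T=W$ and $2d(\hgt U+\tau)<p$, then $\hgt U\le\tau$.
\item If $T=\End(E)$ and $\hgt U\le\max(g^24^g,\,8g^2\sigma)$, then $\hgt U\le\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $D\nabla u=\varphi u$ with $\varphi\in K$. Since $u$ has no zero, $\varphi$ is a polynomial, and $\deg\varphi\le d-2$. Evaluating at $t_c$ gives $D'(t_c)N_cu(t_c)=\varphi(t_c)u(t_c)$. As $N_c$ is nilpotent, $\varphi$ vanishes at the $d-1$ points $t_c$. So $\varphi=0$, and (1) follows.

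The leading term of the equation $\nabla u=0$ at $t=\infty$ shows that $-\hgt U$ is an eigenvalue of $\mu$ on $\bigwedge^rT$. Each such eigenvalue is the reduction of a rational number $\lambda\in\frac1{2d}\Z$, namely a sum of $r$ of the weights of $T$.

The weights of $\bigwedge^gE$ have absolute value at most $\sum_{j\le g}(\frac12-\frac jd)\le\frac g4$. So $|\lambda|\le\tau$ when $T=W$. The weights of $\End(E)$ are of the form $(i-j)/d$, so in that case
\[
|\lambda|\le\sum_{1\le j<i\le d-1}\frac{i-j}d=\sigma .
\]
In both cases the integer $2d(\hgt U+\lambda)$ is divisible by $p$. Its absolute value is less than $p$, by hypothesis in (2) and by Lemma \ref{L:numbers} in (3). Hence $\hgt U=-\lambda$.
\end{proof}

\begin{lemma}[Constant rank]\label{L:constant}
Let $T,T'$ be tensor spaces and $\phi:T[t]\to T'[t]$ a $k[t]$-linear map commuting with $D\nabla$. Write $\phi_c$ for its value at $t_c$. Let $U\subset T\otimes K$ be horizontal. Suppose that $\phi(U^\circ)$ has rank $\rho$ and is generated by vectors of degree at most $e$, where $\rho e<p$. Then for all $c$,
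\[
\phi(U)_c=\phi_c(U_c),\qquad (U\cap\ker\phi)_c=U_c\cap\ker\phi_c .
\]
\end{lemma}

\begin{proof}
Choose a basis $z_1,\dots,z_r$ of $U^\circ$ such that $z_{\rho+1},\dots,z_r$ is a basis of $(U\cap\ker\phi)^\circ$. By Lemma \ref{L:gap}(1), the matrices of $\nabla$ in these two bases have trace zero. So does the matrix of $\nabla$ on the quotient. Hence $z=\phi(z_1)\wedge\dots\wedge\phi(z_\rho)$ satisfies $\nabla z=0$.

Write $z=\Delta u$, where $\Delta\in k[t]$ and $u$ is a Pl\"ucker vector of $\phi(U)$. Since also $\nabla u=0$, we get $\Delta'=0$. As $z$ generates $\bigwedge^\rho\phi(U^\circ)$, we have $\deg\Delta\le\deg z\le\rho e<p$. So $\Delta$ is a nonzero constant. Thus $\phi(z_1),\dots,\phi(z_\rho)$ remain independent at $t_c$, which gives both equalities.
\end{proof}

Call a subspace of $\End(E)\otimes K$ \emph{small} if it is horizontal and has height at most $\sigma$.

\begin{lemma}\label{L:scalar}
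Let $U$ be small, and suppose that for every $c$ the elements of $U_c$ commute with $N_c$. Then $U$ consists of scalars.
\end{lemma}

\begin{proof}
By hypothesis, $\nabla$ maps $U^\circ$ into itself, and it lowers degrees. Suppose that $U^\circ$ contains a nonscalar element, and choose one, $X$, of least degree. Then $\deg X\le\sigma$ and $\nabla X$ is scalar. So the trace-free part $X_0\ne0$ of $X$ satisfies $\nabla X_0=0$.

The leading term of this equation gives $d\deg X_0+i-j\equiv0\pmod p$ for some $1\le i,j\le d-1$. Since $d(\sigma+1)<p$, this forces $\deg X_0=0$. The equation $\nabla X_0=0$ now says that $X_0$ commutes with every $N_c$. So each $\delta_c$ is an eigenvector of $X_0$. By \eqref{E:delta}, $N_b\delta_c$ is a nonzero multiple of $\delta_b$ for $b\ne c$, so the eigenvalues all agree. The $\delta_c$ span $E$, so $X_0$ is scalar. This is a contradiction.
\end{proof}

\subsection{The stabilizer of a horizontal subspace}

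In characteristic zero the next lemma is classical; compare the Kazhdan--Margulis argument in \cite[\S5]{Del74}. The proof given here works for $p>4g$.

\begin{lemma}\label{L:Lie}
Let $\fh\subset\fsp(E)$ be a Lie subalgebra that acts irreducibly on $E$ and contains some $N_c$. Then $\fh=\fsp(E)$.
\end{lemma}

\begin{proof}
Identify $\mathrm{Sym}^2E$ with $\fsp(E)$ by letting $vw$ act as $z\mapsto\pair{v,z}w+\pair{w,z}v$. Then $[X,vw]=(Xv)w+v(Xw)$, and $\delta^2\in\fh$ for $\delta=\delta_c$.

For $0\ne w\in E$, let $m(w)\ge0$ be the least $m$ for which the multilinear form $\pair{X_1\cdots X_m\delta,w}$ on $\fh$ is nonzero. By irreducibility, $m(w)\le2g-1$. By minimality this form is symmetric. Hence $\pair{X^{m(w)}\delta,w}$ is a nonzero polynomial function of $X\in\fh$.

Put $m=m(w)$ and $m'=m(\delta)$. Choose $X\in\fh$ such that $\pair{X^m\delta,w}$ and $\pair{X^{m'}\delta,\delta}$ are both nonzero. The element
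\[
Y=(\operatorname{ad}X)^{m+m'}\delta^2=\sum_i\binom{m+m'}i(X^i\delta)(X^{m+m'-i}\delta)
\]
lies in $\fh$, and by minimality of $m$ and $m'$,
\[
\pair{Y\delta,w}=2\binom{m+m'}m\pair{X^{m'}\delta,\delta}\pair{X^m\delta,w}\ne0 .
\]
So no nonzero $w$ is orthogonal to $\fh\delta$, that is, $\fh\delta=E$.

Now $[X,\delta^2]=2(X\delta)\delta$ shows that $v\delta\in\fh$ for all $v\in E$. Then $v(X\delta)=[X,v\delta]-(Xv)\delta$ lies in $\fh$ for all $v\in E$ and $X\in\fh$. These elements span $\mathrm{Sym}^2E$.
\end{proof}

\begin{proposition}\label{P:stable}
Every horizontal subspace $U\subset W\otimes K$ of height at most $\tau$ is stable under $\fsp(E)$.
\end{proposition}

\begin{proof}
Let $u$ be a Pl\"ucker vector of $U$, and consider the Lie algebra
\[
\fg=\{X\in\fsp(E)\otimes K: Xu=0\}.
\]
Its elements preserve $U$, so it suffices to show that $\fg=\fsp(E)\otimes K$.

\smallskip\noindent\textbf{(1)} \emph{The space $\fg$ is small, and $N_c\in\fg_c$ for all $c$.}
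The map $X\mapsto Xu$ commutes with $\nabla$, because $\nabla u=0$. Its coefficients have degree at most $\tau\le4^{g-1}$. So $\fg$ is horizontal of height at most $g^24^g$, and it is small by Lemma \ref{L:gap}(3). Since $g^24^g<p$, Lemma \ref{L:constant} gives $\fg_c=\{X\in\fsp(E):Xu(t_c)=0\}$. This Lie algebra contains $N_c$ by Lemma \ref{L:gap}(1).

\smallskip\noindent\textbf{(2)} \emph{The unital $K$-algebra $A\subset\End(E)\otimes K$ generated by $\fg$ is small, and $A_c$ is generated by $\fg_c$.}
Let $U_1$ and $U_2$ be small. The span $U_1U_2$ of their products is horizontal and is spanned in degree at most $2\sigma$. Its height is at most $8g^2\sigma$, so it is small by Lemma \ref{L:gap}(3). Since $8g^2\sigma<p$, Lemma \ref{L:constant} applies to the multiplication map on $U_1\otimes U_2$ and gives $(U_1U_2)_c=(U_1)_c(U_2)_c$. As $\fg$ is trace-free, $K\oplus\fg$ is small with fibers $k\oplus\fg_c$. The algebra $A$ is a power of $K\oplus\fg$, so the claim follows by induction.

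\smallskip\noindent\textbf{(3)} \emph{The algebra $A$ is semisimple.}
Since $p>2g$, its radical is
\[
J=\{X\in A:\tr(XY)=0\text{ for all }Y\in A\}.
\]
This space is horizontal and is cut out in degree at most $\sigma$. So it is small by Lemma \ref{L:gap}(3), and by the argument in (2) its powers are small too. Let $*$ denote the symplectic adjoint. It acts as $-1$ on $\fg$, so it preserves $A$ and $J$.

Suppose $J\ne0$, and let $I$ be its last nonzero power. Then $I_c$ is a $*$-stable ideal of $A_c$ of square zero. For $X\in I_c$ we therefore have $XN_cX^*=0$. This operator is $w\mapsto\pair{X\delta_c,w}X\delta_c/h''(c)$, so $X\delta_c=0$ and $XN_c=0$. Applying this to $X^*$ and taking adjoints gives $N_cX=0$. By Lemma \ref{L:scalar}, $I$ consists of scalars. This is impossible for a nonzero nilpotent ideal.

\smallskip\noindent\textbf{(4)} \emph{Conclusion.}
The commutant of $A$ is horizontal and is cut out in degree at most $\sigma$, so it is small. Its fiber at $t_c$ commutes with $A_c$, which contains $N_c$. By Lemma \ref{L:scalar}, the commutant is $K$. By (3) and the double centralizer theorem, $A=\End(E)\otimes K$. By (2), $\fg_c$ then acts irreducibly on $E$. Lemma \ref{L:Lie} gives $\fg_c=\fsp(E)$, and $\dim_K\fg=\dim_k\fg_c$.
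\end{proof}

\subsection{Nonvanishing of the determinant}

\begin{proposition}\label{P:nonzero}
The polynomial $\det M(h+t)\in k[t]$ is nonzero.
\end{proposition}

\begin{proof}
Let $U\subset W\otimes K$ be the smallest horizontal subspace containing $w_0$, and let $r\le R$ be its dimension. The vectors $(D\nabla)^iw_0$ with $0\le i<r$ form a basis of $U$, and their degrees are at most $i(d-2)$. Hence $\hgt U\le(d-2)R(R-1)/2$. By Lemma \ref{L:numbers},
\[
2d(\hgt U+\tau)\le d(d-2)R^2<p .
\]
So $\hgt U\le\tau$ by Lemma \ref{L:gap}(2). By Proposition \ref{P:stable}, $U$ is stable under $\fsp(E)$, and therefore $U=W\otimes K$.

If $\Pi(w_0)=\det M(h+t)$ were zero, the horizontal subspace $\ker\Pi$ would contain $U$. This contradicts Lemma \ref{L:Pi}.
\end{proof}

\section{Generic ordinarity of the hyperelliptic families}\label{S:proofs}

If a polynomial $h$ over a field has nonzero derivative and $t$ is transcendental over that field, then $h+t$ is separable. So each generic fiber below is a smooth curve of genus $g$, also when $p\mid d(d-1)$.

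\begin{theorem}[Theorem \ref{T:main}]
For $\alpha\in k^*$, the generic fiber of $\cC_\alpha$ has $a$-number $a(d,p)$. It is ordinary if and only if $p=d-2$ or $p$ divides no element of $\cB_d$.
\end{theorem}

\begin{proof}
Give $s$ weight $d-1$ and $t$ weight $d$. By \eqref{E:expand}, the entry $M_{ij}$ of $M(x^d+sx+t)$ is homogeneous of weight $dn-pi+j$. So every minor is homogeneous, and its monomials have distinct exponents of $t$. A nonzero minor therefore stays nonzero in $k[t]$ under $s\mapsto\alpha$. By Proposition \ref{P:rank}, $M(x^d+\alpha x+t)$ has rank $g-a(d,p)$. The criterion for ordinarity follows from Lemma \ref{L:small}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:sharp}]
Combine Theorem \ref{T:main} with Proposition \ref{P:large}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:plane}]
With the weights above, the $(i,j)$-entry of $M(h+sx+t)$ is $M_{ij}$ plus terms of weight less than $dn-pi+j$. So a nonzero minor of $M(x^d+sx+t)$ is the part of highest weight of the corresponding minor of $M(h+sx+t)$. By Proposition \ref{P:rank}, the latter matrix has rank at least $g-a(d,p)$.
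\end{proof}

\begin{remark}\label{R:zero}
Let $\alpha=0$. The generic fiber is smooth only if $p\nmid d$, and it is then ordinary if and only if $p\equiv1\pmod d$. To see this, note that the $(i,j)$-entry of $M(x^d+t)$ is nonzero only if $j\equiv pi\pmod d$. Let $b$ be the least positive residue of $p$ modulo $d$. If $b=1$, the matrix is diagonal with nonzero diagonal entries. If $b>1$, the least $i$ with $bi>g$ satisfies $i\le g$ and $bi<d$, so row $i$ is zero. Together with Theorem \ref{T:main}, this decides generic ordinarity of $\cC_\alpha$ for every $\alpha$ and every odd $p$.
\end{remark}

\begin{theorem}[Theorem \ref{T:Morse}]
If $p>4^d$ and $h\in k[x]$ is Morse of degree $d$, then $y^2=h(x)+t$ is generically ordinary.
\end{theorem}

\begin{proof}
The polynomial $\det M(h+t)$ is unchanged when $k$ is replaced by its algebraic closure. It is nonzero by Proposition \ref{P:nonzero}.
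\end{proof}

\end{document}
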